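\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\epsilon}
\newcommand{\ue}{u_\epsilon}
\newcommand{\ve}{v_\epsilon}
\newcommand{\xe}{x_\epsilon}
\newcommand{\me}{\mu_\epsilon}
\newcommand{\se}{s_\epsilon}
\newcommand{\re}{r_\epsilon}
\newcommand{\te}{\tau_\epsilon}
\newcommand{\CL}{\mathcal{C}_\Lambda}

\begin{document}

\title[Pointwise control for Hardy-Sobolev equations]{Hardy-Sobolev equations with vanishing singularity: a short proof of the pointwise control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazumdar proved that minimal energy solutions of the Dirichlet problem for $\Delta u+au=|x|^{-s}u^{2^*(s)-1}$ which blow up as $s\to0$ are bounded by a fixed multiple of one standard bubble. We give a short proof. By the H\"older and Hardy inequalities, the solutions satisfy a conformally invariant integral inequality on $\rn$ that involves neither $s$, nor $a$, nor the domain. This inequality forces a definite amount of mass near every global maximum. We use this fact once for the solutions and once for their Kelvin transforms, and the bound follows. We then recover Mazumdar's interior and boundary blow-up rates.
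\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\rn$, $n\ge3$, is a smooth bounded domain with $0\in\partial\Omega$, and $\Delta=-\sum_i\partial_{ii}$. We denote by $H^2_{1,0}(\Omega)$ and $\mathscr D^{1,2}(\rn)$ the completions of $C_c^\infty(\Omega)$ and $C_c^\infty(\rn)$ for the norm $\|\nabla u\|_2$. We fix $a\in C^1(\overline\Omega)$ for which $\Delta+a$ is coercive on $H^2_{1,0}(\Omega)$. We set $2^*(s)=\frac{2(n-s)}{n-2}$ and $2^*=2^*(0)$, and we write $S=1/K(n,0)$ for the best constant in the Sobolev inequality
\[
S\|u\|_{2^*}^2\le\|\nabla u\|_2^2,\qquad u\in\mathscr D^{1,2}(\rn).
\]

The Dirichlet problem for $\Delta u+au=u^{2^*-1}$ may or may not have a minimizing solution; see Brezis-Nirenberg \cite{BN} and Druet \cite{Dr}. Ghoussoub-Kang \cite{GK} studied its Hardy-Sobolev version, with a weight $|x|^{-s}$ singular at a boundary point. Ghoussoub-Robert \cite{GR1,GR2} showed that this version has a minimizing solution when the mean curvature at that point is negative. This raises the question of what happens as $s\to0$.

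Let $\eps$ run through a sequence tending to $0$, and let $\se\in(0,2)$ tend to $0$. A \emph{minimal energy blow-up sequence} is a sequence of solutions $\ue\in C^2(\overline\Omega\setminus\{0\})\cap C^1(\overline\Omega)$ of
\begin{equation}\label{eq}
\Delta\ue+a\ue=\frac{\ue^{2^*(\se)-1}}{|x|^{\se}}\ \text{ and }\ \ue>0\ \text{ in }\Omega,\qquad \ue=0\ \text{ on }\partial\Omega,
\end{equation}
such that
\begin{equation}\label{min}
\frac{\int_\Omega(|\nabla\ue|^2+a\ue^2)\,dx}{\big(\int_\Omega|x|^{-\se}\ue^{2^*(\se)}\,dx\big)^{2/2^*(\se)}}\le S+o(1)
\quad\text{and}\quad \ue\rightharpoonup0\ \text{ in }H^2_{1,0}(\Omega).
\end{equation}
Given such a sequence, we choose $\xe\in\Omega$ and $\me>0$ with
\[
\ue(\xe)=\max_\Omega\ue=\me^{-\frac{n-2}2},\qquad\text{and we set }\ \re=d(\xe,\partial\Omega).
\]
Our purpose is a short proof of the main theorem of Mazumdar \cite{M}.

\begin{theorem}[{\cite[Theorem 1]{M}}]\label{th1}
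For every minimal energy blow-up sequence there is $C>0$ such that
\[
\ue(x)\le C\left(\frac{\me}{\me^2+|x-\xe|^2}\right)^{\frac{n-2}2}\qquad\text{for all $\eps$ and all }x\in\Omega.
\]
\end{theorem}

In \cite{M} the quotient in \eqref{min} is also assumed to be within $o(1)$ of its infimum. We will not use this.

Theorem \ref{th1} determines the blow-up rates. To state them, let $\omega_{n-1}$ be the area of the unit sphere of $\rn$, and put
\[
U(y)=\Big(1+\frac{|y|^2}{n(n-2)}\Big)^{-\frac{n-2}2},\quad b_n=\int_{\rn}U^{2^*-1}dy,\quad d_n=\int_{\rn}U^2dy\quad(n\ge5).
\]
Write the Dirichlet Green's function of $\Delta+a$ as
\[
G(x,y)=\frac1{(n-2)\omega_{n-1}|x-y|^{n-2}}+g_x(y).
\]
If $n=3$ or $a\equiv0$, then $g_x$ extends continuously to $y=x$.

\begin{theorem}[{\cite[Theorem 2]{M}}]\label{th2}
Consider a minimal energy blow-up sequence with $\xe\to x_0\in\Omega$. Then
\begin{align*}
\frac{\se}{\me^2}&\to2^*K(n,0)^{n/2}d_n\,a(x_0)&&\text{if }n\ge5,\\
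\frac{\se}{\me^2\log(1/\me)}&\to256\,\omega_3K(4,0)^2a(x_0)&&\text{if }n=4,\\
\frac{\se}{\me^{n-2}}&\to-nb_n^2K(n,0)^{n/2}g_{x_0}(x_0)&&\text{if $n=3$ or $a\equiv0$.}
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{M}}]\label{th3}
Consider a minimal energy blow-up sequence with $\xe\to x_0\in\partial\Omega$, and let $\kappa_n=2^{1-n}n^{n-2}(n-2)^n\omega_{n-1}$.
\begin{enumerate}
\item If $n=3$ or $a\equiv0$, then $\re/|\xe|\to1$, so that $x_0=0$, and
\[
\frac{\se\re^{n-2}}{\me^{n-2}}\to\frac{n^{n-1}(n-2)^{n-1}K(n,0)^{n/2}\omega_{n-1}}{2^{n-2}}.
\]
\item If $n=4$, then
\[
\frac{\se}4\big(S^2+o(1)\big)-\Big(\frac{\me}{\re}\Big)^2\big(32\omega_3+o(1)\big)=\me^2\log\Big(\frac{\re}{\me}\Big)\big(64\omega_3a(x_0)+o(1)\big).
\]
\item If $n\ge5$, then
\[
\frac{\se}{2^*}\big(S^{n/2}+o(1)\big)-\Big(\frac{\me}{\re}\Big)^{n-2}\big(\kappa_n+o(1)\big)=\me^2\big(d_na(x_0)+o(1)\big).
\]
\end{enumerate}
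\end{theorem}

\noindent The obstacle in Theorem \ref{th1} is that $\me$, $\re$ and $|\xe|$ are a priori unrelated, so a rescaling of \eqref{eq} may see the boundary, the weight, both or neither. The only earlier proof we know is in \cite[Sections 3--5]{M}. It sorts out these regimes with a Liouville theorem on the half-space and the classification of entire solutions. It then proves three weak pointwise estimates by further rescalings, obtains an almost sharp bound from a barrier, and sharpens that bound with Green's formula.

We replace the equation, at the outset, by the inequality
\begin{equation}\label{I}
w(x)^{\frac{n-1}{n-2}}\le\Lambda\int_{\rn}\frac{w(y)^{\frac{n+1}{n-2}}}{|x-y|^{n-1}}\,dy\qquad\text{for all }x\in\rn.
\end{equation}
It holds for $w=\ue$ with $\Lambda$ independent of $\eps$. Unlike \eqref{eq}, it is invariant under translations, dilations and the Kelvin transform, so there are no regimes to distinguish. The resulting proof of Theorem \ref{th1} uses no limit equation, classification theorem, boundary chart, barrier or iteration.

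\medskip\noindent Several ingredients come from earlier work. The reduction of a bubble bound to the boundedness of a Kelvin transform is taken from Han \cite{Han}, who treated the unweighted, slightly subcritical problem by Moser iteration. Choi-Kim \cite{CK} combine this reduction with Hardy-Littlewood-Sobolev estimates. Removing the weight from Green's formula by the H\"older and Hardy inequalities is a device from the last step of Mazumdar's proof \cite[Section 5, Step 2.2]{M}, where it is applied after the almost sharp bound is known. Our contribution is to observe that this device yields a conformally invariant inequality, and that this inequality makes the preceding blow-up analysis unnecessary.

For the conformal covariance of Riesz kernels, see Lieb \cite{Lieb}. The splitting in Lemma \ref{mass} is of the kind used by Hedberg \cite{Hed}. Proposition \ref{compact} is an instance of the compactness theorem of Lions \cite{Lions}, and we prove it directly by the argument of Brezis and Lieb \cite{BL,Lieb}. For pointwise estimates in the presence of several bubbles or of sign changes, see Druet-Hebey-Robert \cite{DHR}, Ghoussoub-Mazumdar-Robert \cite{GMR} and Premoselli-Robert \cite{PR}.

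\medskip\noindent Section \ref{s2} establishes \eqref{I}. Section \ref{s3} gives compactness after rescaling, and Section \ref{s4} completes the proof of Theorem \ref{th1}. Sections \ref{s5} and \ref{s6} deduce Theorems \ref{th2} and \ref{th3}. These last two sections follow the Pohozaev strategy of \cite{M} and are included so that no result of that paper has to be assumed.

\section{Hardy's inequality and an invariant integral inequality}\label{s2}

Besides the theorems of Sobolev and Rellich, the proof of Theorem \ref{th1} uses three classical facts.
\begin{itemize}
\item \emph{Hardy's inequality:} $\int_{\rn}|x|^{-2}u^2dx\le\frac4{(n-2)^2}\|\nabla u\|_2^2$ for $u\in\mathscr D^{1,2}(\rn)$.
\item \emph{Green's formula} (see \cite{GR1,Rob}): $0<G(x,y)\le C|x-y|^{2-n}$, and if $u\in H^2_{1,0}(\Omega)$ solves $\Delta u+au=f\in L^t(\Omega)$ with $t>n/2$, then $u(x)=\int_\Omega G(x,y)f(y)\,dy$.
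\item \emph{The Brezis-Lieb lemma} \cite{BL}: if $(f_k)$ is bounded in $L^{2^*}$ and $f_k\to f$ a.e., then $\int|f_k|^{2^*}=\int|f|^{2^*}+\int|f_k-f|^{2^*}+o(1)$.
\end{itemize}

From now on $(\ue)$ is a minimal energy blow-up sequence, extended by zero to $\rn$. We abbreviate $s=\se$ and $p=2^*(\se)$, and $C$ denotes constants independent of $\eps$. Discarding finitely many terms affects none of the theorems, so we assume $s<\frac2{n-1}$.

For $\Lambda>0$, let $\CL$ be the set of continuous functions $w:\rn\to[0,\infty)$, $w\not\equiv0$, that tend to $0$ at infinity and satisfy both \eqref{I} and $\int_{\rn}w^{2^*}dx\le\Lambda$.

\begin{proposition}\label{reduce}
There is $\Lambda>0$ such that $\ue\in\CL$ for all $\eps$. Moreover,
\begin{equation}\label{almost}
\|\nabla\ue\|_2^2\le S\|\ue\|_{2^*}^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Since $(\ue)$ converges weakly, it is bounded in $H^2_{1,0}(\Omega)$. The Hardy and Sobolev inequalities give
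\begin{equation}\label{bounded}
\int_\Omega\frac{\ue^2}{|y|^2}\,dy+\int_\Omega\ue^{2^*}dy\le C.
\end{equation}
Note that $p=s+2^*(1-\frac s2)$. Hence, for $x\in\Omega$, Green's formula gives
\begin{align*}
\ue(x)&\le C\int_\Omega\frac{\ue(y)^{p-1}}{|x-y|^{n-2}|y|^s}\,dy\\
&=C\int_\Omega\bigg(\frac{\ue(y)^{\frac{n+1}{n-2}}}{|x-y|^{n-1}}\bigg)^{\frac{n-2}{n-1}}\bigg(\frac{\ue(y)^2}{|y|^2}\bigg)^{\frac s2}\Big(\ue(y)^{2^*}\Big)^{\frac1{n-1}-\frac s2}dy.
\end{align*}
The three outer exponents are positive and add up to $1$. H\"older's inequality and \eqref{bounded} therefore yield \eqref{I} for $x\in\Omega$, with $\Lambda$ independent of $\eps$. For $x\notin\Omega$, \eqref{I} is trivial.

In the same way,
\[
\int_\Omega\frac{\ue^p}{|y|^s}\,dy\le\Big(\int_\Omega\frac{\ue^2}{|y|^2}\,dy\Big)^{\frac s2}\Big(\int_\Omega\ue^{2^*}dy\Big)^{1-\frac s2}\le\int_\Omega\ue^{2^*}dy+o(1).
\]
By Rellich's theorem $\int_\Omega a\ue^2\,dy\to0$, so \eqref{almost} follows from \eqref{min}.
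\end{proof}

\begin{lemma}\label{inv}
Let $w\in\CL$. Then $\rho^{\frac{n-2}2}w(z+\rho\,\cdot)\in\CL$ for all $z\in\rn$ and $\rho>0$. If $w$ has compact support, then its Kelvin transform
\[
w^*(x)=|x|^{2-n}w(x^*),\qquad x^*=x/|x|^2,\qquad w^*(0)=0,
\]
also belongs to $\CL$. Both transformations are isometries of $L^{2^*}(\rn)$.
\end{lemma}

\begin{proof}
The statements on translations and dilations follow by a linear change of variables. The function $w^*$ vanishes near $0$, is continuous, and tends to $0$ at infinity. Since $dy^*=|y|^{-2n}dy$, the Kelvin transform preserves the $L^{2^*}$ norm. Since $|x^*-y^*|=\frac{|x-y|}{|x||y|}$, inequality \eqref{I} at the point $x^*$ gives
\[
w^*(x)^{\frac{n-1}{n-2}}\le\frac\Lambda{|x|^{n-1}}\int_{\rn}\frac{|x|^{n-1}|y|^{n-1}}{|x-y|^{n-1}}\,w(y^*)^{\frac{n+1}{n-2}}\frac{dy}{|y|^{2n}}=\Lambda\int_{\rn}\frac{w^*(y)^{\frac{n+1}{n-2}}}{|x-y|^{n-1}}\,dy.\qedhere
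\]
\end{proof}

\section{Preliminary Blow-up Analysis: Mass at a Maximum}\label{s3}

We write $B_z(R)$ for the ball of center $z$ and radius $R$.

\begin{lemma}\label{mass}
There are $R,c>0$, depending only on $n$ and $\Lambda$, with the following property. If $w\in\CL$ and $w(z)=\max w=\rho^{-\frac{n-2}2}$, then
\[
\int_{B_z(R\rho)}w^{2^*}dy\ge c.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{inv} we may assume $z=0$ and $\rho=1$. Let $R>1$. Take $x=0$ in \eqref{I} and split the integral at $|y|=1/R$ and $|y|=R$. On the inner region use $w\le1$. On the other two use H\"older's inequality, noting that the $L^{\frac{2n}{n-1}}$ norm of $|y|^{1-n}$ on $\{|y|>t\}$ equals $C_nt^{-\frac{n-1}2}$. We obtain
\[
\frac1\Lambda\le\frac{\omega_{n-1}}R+C_nR^{\frac{n-1}2}\Big(\int_{B_0(R)}w^{2^*}dy\Big)^{\frac{n+1}{2n}}+C_nR^{-\frac{n-1}2}\Lambda^{\frac{n+1}{2n}}.
\]
It remains to fix $R$ so large that the first and last terms on the right add up to at most $\frac1{2\Lambda}$.
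\end{proof}

We now rescale, setting
\[
\ve(y)=\me^{\frac{n-2}2}\ue(\xe+\me y),\qquad y\in\rn.
\]
Then $\ve\in\CL$ has compact support, and $0\le\ve\le\ve(0)=1$. The sequence $(\ve)$ is bounded in $\mathscr D^{1,2}(\rn)$ and satisfies \eqref{almost}.

\begin{proposition}\label{compact}
Every subsequence of $(\ve)$ has a further subsequence that converges strongly in $L^{2^*}(\rn)$. Its limit $v$ is nonzero and satisfies $\|\nabla v\|_2^2=S\|v\|_{2^*}^2$.
\end{proposition}

\begin{proof}
After extraction, $\ve\to v$ weakly in $\mathscr D^{1,2}(\rn)$ and a.e., and $\beta=\lim\int|\ve-v|^{2^*}$ exists. By Lemma \ref{mass} and bounded convergence on $B_0(R)$, we have $\alpha:=\int v^{2^*}\ge c>0$. The Sobolev inequality, weak convergence, \eqref{almost} and the Brezis-Lieb lemma give
\begin{align*}
S\alpha^{2/2^*}+S\beta^{2/2^*}&\le\|\nabla v\|_2^2+\limsup\|\nabla(\ve-v)\|_2^2\\
&=\limsup\|\nabla\ve\|_2^2\le S(\alpha+\beta)^{2/2^*}.
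\end{align*}
As $2/2^*<1$ and $\alpha>0$, this forces $\beta=0$, and then $\|\nabla v\|_2^2=S\alpha^{2/2^*}$.
\end{proof}

\section{Refined Blow-up Analysis: The Pointwise Control}\label{s4}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{inv}, the Kelvin transforms $\ve^*$ belong to $\CL$. We claim that they are uniformly bounded.

Suppose that $\max\ve^*\to\infty$ along a subsequence. Lemma \ref{mass} then provides balls $B_\eps$, with radii tending to $0$, such that $\int_{B_\eps}(\ve^*)^{2^*}\ge c$. By Proposition \ref{compact} we may assume that $\ve\to v$ in $L^{2^*}(\rn)$, and hence that $\ve^*\to v^*$ in $L^{2^*}(\rn)$. But then
\[
c^{1/2^*}\le\|\ve^*-v^*\|_{2^*}+\|v^*\|_{L^{2^*}(B_\eps)}\to0,
\]
which is absurd. This proves the claim.

The claim says that $\ve(y)\le C|y|^{2-n}$. Together with $\ve\le1$, it gives
\begin{equation}\label{control}
\ve(y)\le C(1+|y|^2)^{-\frac{n-2}2}\qquad\text{for all }y\in\rn.
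\end{equation}
With $y=(x-\xe)/\me$, this is Theorem \ref{th1}.
\end{proof}

The position of the origin has played no role so far. Thus Theorem \ref{th1} also holds when $0\notin\partial\Omega$.

\section{Blow-up Rates: The Interior Case}\label{s5}

In this section and the next we assume $\xe\to x_0\in\overline\Omega$. The hypothesis $0\in\partial\Omega$ enters through the inequality $|\xe|\ge\re$. Steps 1 to 4 cover both interior and boundary points $x_0$. The rescaled equation is
\begin{equation}\label{eqv}
\Delta\ve+\me^2a(\xe+\me y)\ve=h_\eps\ve^{p-1}\ \text{ in }\frac{\Omega-\xe}{\me},\qquad h_\eps(y)=\Big|y+\frac{\xe}{\me}\Big|^{-s}.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{We claim that $\re/\me\to\infty$, that $\ve\to U$ and $h_\eps\to1$ locally uniformly, and that $\int U^{2^*}=S^{n/2}$.}

\begin{proof}
It is enough to argue along a subsequence as in Proposition \ref{compact}. By Aubin \cite{Au} and Talenti \cite{Ta}, the nonzero nonnegative extremals of the Sobolev inequality are the positive multiples of the translates and dilates of $U$. Also $\Delta U=U^{2^*-1}$. Thus $v>0$ and $\Delta v=\lambda v^{2^*-1}$ for a constant $\lambda$. Testing with $v$ gives $\lambda=S\alpha^{-2/n}$, where $\alpha=\int v^{2^*}$.

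Testing \eqref{eq} with $\ue$ shows that the quotient in \eqref{min} equals $(\|\nabla\ue\|_2^2+o(1))^{1-2/p}$. Hence $S\alpha^{2/2^*}=\|\nabla v\|_2^2\le S^{n/2}$. This means $\alpha\le S^{n/2}$, so $\lambda\ge1$.

Since $v>0$ on $\rn$ and $\Omega$ is bounded, $\me\to0$. Moreover $\re/\me\to\infty$, for otherwise the uniform exterior ball condition would give a fixed ball on which infinitely many $\ve$ vanish. So $|\xe|/\me\to\infty$, and after extraction $h_\eps$ tends locally uniformly to a constant $h\in[0,1]$. Interior estimates for \eqref{eqv} give $\ve\to v$ in $C^1_{loc}(\rn)$, and passing to the limit gives $h=\lambda$. Therefore $h=\lambda=1$ and $\alpha=S^{n/2}$. Finally $v=U$, because $v(0)=\max v=1$.
\end{proof}

\noindent\textbf{Step 2:} Let $\ell_\eps>0$ satisfy $\te:=\me/\ell_\eps\to0$, and put
\[
W_\eps(z)=\te^{2-n}\ve(z/\te),\qquad A=(n(n-2))^{\frac{n-2}2}.
\]
Integrating $\Delta U=U^{2^*-1}$ shows that $b_n=(n-2)\omega_{n-1}A$. \emph{We claim that $W_\eps\to W:=A|z|^{2-n}+H$ in $C^1_{loc}(D\setminus\{0\})$ in each of the following cases.}
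\begin{enumerate}
\item[(i)] $\ell_\eps=o(\re)$. Here $D=\rn$ and $H=0$.
\item[(ii)] $x_0\in\Omega$ and $\ell_\eps=1$. Here $D=\Omega-x_0$ and $H(z)=b_ng_{x_0}(x_0+z)$.
\item[(iii)] $x_0\in\partial\Omega$ and $\ell_\eps=\re$. Here $D=\{z\cdot\nu_0<1\}$ and $H(z)=-A|z-2\nu_0|^{2-n}$, where $\nu_0$ is the outer unit normal at $x_0$.
\end{enumerate}

\begin{proof}
Fix $\delta\in(0,1)$ such that $\delta\ell_\eps\le\re/2$ for small $\eps$. On $B_0(\delta/\te)$ we have $h_\eps\le(2\me/\re)^s\le1$. By \eqref{control}, Step 1 and dominated convergence,
\begin{equation}\label{L1}
\mathbf 1_{B_0(\delta/\te)}\,h_\eps\ve^{p-j}\to U^{2^*-j}\quad\text{in }L^1(\rn),\qquad j=0,1.
\end{equation}
The domains $\Omega_\eps=(\Omega-\xe)/\ell_\eps$ converge locally smoothly to $D$. The function $W_\eps$ vanishes on $\partial\Omega_\eps$, and in $\Omega_\eps$ it solves
\[
\Delta W_\eps+\ell_\eps^2a(\xe+\ell_\eps z)W_\eps=F_\eps(z):=\te^{-n}(h_\eps\ve^{p-1})(z/\te).
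\]
By \eqref{control},
\[
0\le W_\eps\le C|z|^{2-n},\qquad 0\le F_\eps\le C\te^{2-s}\,|z+\xe/\ell_\eps|^{-s}\,|z|^{2s-n-2}.
\]
Thus $F_\eps\to0$ in $L^{2n}_{loc}(\rn\setminus\{0\})$ and uniformly on $\{|z|=\delta\}$. On $B_0(\delta)$, \eqref{L1} shows that $F_\eps$ converges weakly to $b_n$ times the Dirac mass $\delta_0$.

Interior and boundary $W^{2,2n}$ estimates bound $W_\eps$ in $C^{1,1/2}$, up to $\partial\Omega_\eps$, on bounded sets away from $0$. Any subsequential limit $\widetilde W$ vanishes on $\partial D$, is $O(|z|^{2-n})$, and solves
\[
\Delta\widetilde W+a_0\widetilde W=b_n\delta_0\quad\text{in }D.
\]
Here $a_0=a(x_0+\cdot)$ in case (ii), and $a_0=0$ otherwise. The function $W$ has the same properties. Hence $\widetilde W=W$, by coercivity in case (ii) and by the maximum principle in the other cases.
\end{proof}

From now on we are in case (ii) or (iii), $\delta$ is as above, and $B_\eps=B_{\xe}(\delta\ell_\eps)$.

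\medskip\noindent\textbf{Step 3:} \emph{Let $a_\eps=a+\frac12(x-\xe)\cdot\nabla a$ and $L_\eps=\int_{B_\eps}a_\eps\ue^2\,dx$. We claim that}
\begin{equation}\label{L2}
L_\eps=\begin{cases}
O(\delta\ell_\eps^2\te)&\text{if }n=3,\\
\me^2\log(1/\te)\,\big(64\omega_3a(x_0)+o(1)\big)&\text{if }n=4,\\
\me^2\big(d_na(x_0)+o(1)\big)&\text{if }n\ge5,
\end{cases}
\end{equation}
\emph{where the constant in the first line is independent of $\delta$.}

\begin{proof}
We have $L_\eps=\me^2\int_{B_0(\delta/\te)}a_\eps(\xe+\me y)\ve^2\,dy$. For $n=3$ use \eqref{control}. For $n\ge5$ use \eqref{control}, Step 1 and dominated convergence.

Let $n=4$. The unit ball contributes $O(\me^2)$. Outside it, write $y=\te^{-t}\theta$ with $|\theta|=1$. Then
\[
\frac{L_\eps}{\me^2\log(1/\te)}=\int_0^{1-o(1)}\!\int_{|\theta|=1}a_\eps(\xe+\me y)\big(|y|^2\ve(y)\big)^2d\theta\,dt+o(1).
\]
The integrand is bounded, by \eqref{control}. For fixed $t\in(0,1)$ it tends to $A^2a(x_0)=64a(x_0)$, by case (i) of Step 2 applied at the scale $\me\te^{-t}$. Bounded convergence gives the claim.
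\end{proof}

\noindent\textbf{Step 4:} \emph{We claim that}
\begin{equation}\label{balance}
\frac{\se}{2^*}\big(S^{n/2}+o(1)\big)+\te^{n-2}\big(P_\delta+o(1)\big)=L_\eps,
\end{equation}
\emph{where $P_\delta$ does not depend on $\eps$. If $a_0\equiv0$, then $P_\delta=\frac{n-2}2b_nH(0)$. If $n=3$, then $P_\delta\to\frac12b_3H(0)$ as $\delta\to0$.}

\begin{proof}
Let $\nu$ denote the outer unit normal to a ball, and define the vectors
\[
T_\eps=\Big(\frac{|\nabla\ue|^2+a\ue^2}2-\frac{\ue^p}{p|x|^s}\Big)\nu-\partial_\nu\ue\nabla\ue,\qquad I_\eps=\int_{B_\eps}\frac{\ue^p}{|x|^s}\frac x{|x|^2}\,dx.
\]
Multiply \eqref{eq} by $\nabla\ue$, and then by $(x-\xe)\cdot\nabla\ue+\frac{n-2}2\ue$. Integration by parts gives the Pohozaev identities
\begin{align}
\frac12\int_{B_\eps}\ue^2\nabla a\,dx+\frac spI_\eps&=\int_{\partial B_\eps}T_\eps\,d\sigma,\label{P1}\\
L_\eps-\frac sp\,\xe\cdot I_\eps&=\int_{\partial B_\eps}\Big((x-\xe)\cdot T_\eps-\frac{n-2}2\ue\partial_\nu\ue\Big)d\sigma.\label{P2}
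\end{align}
On $B_\eps$ we have $|x|\ge|\xe|/2$. Also $\me=o(|\xe|)$, and $|x|^{-s}\ue^p\,dx=h_\eps\ve^p\,dy$ for $x=\xe+\me y$. So \eqref{L1} gives
\begin{equation}\label{Ie}
|\xe|I_\eps=S^{n/2}\frac{\xe}{|\xe|}+o(1).
\end{equation}
Substitute $x=\xe+\ell_\eps z$ on the right of \eqref{P2}. By Step 2, and because $W_\eps F_\eps\to0$ uniformly on $\{|z|=\delta\}$, this side equals $\te^{n-2}(P_\delta+o(1))$, where
\[
P_\delta=\int_{|z|=\delta}\Big(\frac\delta2\big(|\nabla W|^2+a_0W^2\big)-\delta(\partial_\nu W)^2-\frac{n-2}2W\partial_\nu W\Big)d\sigma.
\]
This proves \eqref{balance}.

Suppose now that $a_0\equiv0$ or $n=3$. Then $H$ is continuous at $0$, and $|z||\nabla H(z)|\to0$ as $z\to0$. Indeed, in the first case $H$ is harmonic. In the second, $|\Delta H|=|a_0W|\le C/|z|$, so $H\in W^{2,2}_{loc}\subset C^0$, and the interior gradient estimate gives
\[
|z||\nabla H(z)|\le C\sup_{B_z(|z|/2)}|H-H(0)|+C|z|\to0.
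\]
Insert $W=A|z|^{2-n}+H$ into $P_\delta$. The term $a_0W^2$ contributes $0$ or $O(\delta)$. Among the other terms, those quadratic in $A|z|^{2-n}$ cancel, and the only one that survives as $\delta\to0$ is $-\frac{n-2}2H\,\partial_\nu(A|z|^{2-n})$. Hence $P_\delta\to\frac{n-2}2b_nH(0)$. If $a_0\equiv0$, the Pohozaev identity for the harmonic function $W$ on annuli shows that $P_\delta$ is independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We are in case (ii), so $\te=\me$. For $n\ge4$, insert \eqref{L2} into \eqref{balance} and divide by $\me^2$ if $n\ge5$, or by $\me^2\log(1/\me)$ if $n=4$. The term containing $P_\delta$ tends to $0$, and the first two limits follow.

If $n=3$ or $a\equiv0$, then \eqref{L2} and \eqref{balance} give
\[
\limsup_{\eps\to0}\Big|\frac{S^{n/2}}{2^*}\frac{\se}{\me^{n-2}}+P_\delta\Big|\le C\delta.
\]
Letting $\delta\to0$ and using $H(0)=b_ng_{x_0}(x_0)$ gives the third limit.
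\end{proof}

\section{Blow-up Rates: The Boundary Case}\label{s6}

\begin{proof}[Proof of Theorem \ref{th3}]
We use case (iii) of Section \ref{s5}, with $\delta=\frac12$ and $\te=\me/\re$.

\medskip\noindent\textbf{Step 1:} \emph{The rates.} Here $a_0=0$, and the formula for $H$ gives
\[
P_\delta=\frac{n-2}2b_nH(0)=-\kappa_n,\qquad b_n\nabla H(0)=-\kappa_n\nu_0.
\]
Since $\kappa_4=32\omega_3$, assertions (2) and (3) follow at once from \eqref{L2} and \eqref{balance}. If $n=3$ or $a\equiv0$, then $L_\eps=o(\te^{n-2})$ because $\re\to0$. So \eqref{balance} gives
\begin{equation}\label{rate}
\se\te^{2-n}\to2^*S^{-n/2}\kappa_n,
\end{equation}
which is the limit displayed in (1).

\medskip\noindent\textbf{Step 2:} \emph{The location.} Let $n=3$ or $a\equiv0$, and multiply \eqref{P1} by $\re\te^{2-n}$. The first term vanishes if $a\equiv0$, and by \eqref{control} it is $O(\re^3)$ if $n=3$. The right-hand side tends to
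\[
\int_{|z|=1/2}\Big(\frac{|\nabla W|^2}2\nu-\partial_\nu W\nabla W\Big)d\sigma.
\]
Since $W$ is harmonic away from $0$, we may shrink the sphere without changing this integral. The terms quadratic in $A|z|^{2-n}$ are odd, the mixed terms add up to $(n-2)A|z|^{1-n}\nabla H$, and the remaining terms are bounded. So the integral equals $b_n\nabla H(0)=-\kappa_n\nu_0$. With \eqref{Ie} and \eqref{rate}, we obtain
\[
\frac{\re}{|\xe|}\Big(\frac{\xe}{|\xe|}+o(1)\Big)=-\nu_0+o(1).
\]
Taking norms gives $\re/|\xe|\to1$. As $\re\to0$, it follows that $x_0=0$.
\end{proof}

\end{document}
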